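\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\normeq}{\trianglelefteqslant}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GaL}{\Gamma{\rm L}}
\newcommand{\Li}{{\rm L}}
\newcommand{\Un}{{\rm U}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

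\title{The Semiprimitive Almost Elusive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite transitive permutation group is almost elusive if its derangements of prime order form a single conjugacy class. The quasiprimitive groups with this property are known by work of Burness, Hall, Hou and Popescu. We extend the classification to all semiprimitive groups, that is, to the groups in which every normal subgroup is transitive or semiregular. The new examples either have a regular normal subgroup that is homocyclic, generalised quaternion or a Suzuki $2$-group, or they are two-dimensional linear groups over a field of Mersenne prime order. In particular, every almost elusive group with a transitive minimal normal subgroup is quasiprimitive.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G\leqs{\rm Sym}(\Omega)$ is a finite transitive group of degree at least two and $H$ is a point stabiliser. Jordan showed that some element of $G$ moves every point, and such an element is called a \emph{derangement}. By a theorem of Fein, Kantor and Schacher \cite{FKS}, it may be chosen to have prime power order. Prime order cannot always be achieved, and the groups for which it cannot are called \emph{elusive} \cite{CGJ}. Giudici \cite{G} proved that the elusive groups with a transitive minimal normal subgroup are precisely the groups ${\rm M}_{11}\wr X$ in product action of degree $12^k$, with $X\leqs S_k$ transitive.

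Burness and Hall \cite{BH} call $G$ \emph{almost elusive} if it has exactly one conjugacy class of derangements of prime order. They proved that a quasiprimitive group of this kind is almost simple or $2$-transitive affine, and they began the classification. Hall continued it in \cite{Hall1} and finished it in \cite[Theorems 3 and 4]{Hall}, up to one family of unitary groups whose existence depended on an arithmetic condition. Hou and Popescu \cite{HP} have recently shown that this family is empty.

In this paper we weaken the hypothesis of quasiprimitivity. A transitive group is \emph{semiprimitive} if each of its normal subgroups is transitive or semiregular (see \cite{BM,GM}; we allow regular groups). This class contains the quasiprimitive groups, the Frobenius groups and all groups with a transitive minimal normal subgroup. Passing to it adds nothing for elusive groups, since a nontrivial semiregular subgroup contains derangements of prime order. For almost elusive groups it adds several infinite families, and we determine all of them.

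We start with the groups that have a regular normal subgroup, which generalise the affine groups of \cite[Theorem 2]{Hall}. A \emph{Suzuki $2$-group} is a non-abelian $2$-group with more than one involution that has a cyclic group of automorphisms transitive on its involutions; Higman \cite{Hig} classified these groups. We write $2.S_5^-$ for the double cover of $S_5$ with a unique involution. A linear group is said to be \emph{transitive} if it is transitive on non-zero vectors.

\begin{theorem}\label{t:reg}
Let $G=P{:}H$ be a permutation group with regular normal subgroup $P$ and point stabiliser $H\leqs\Aut(P)$, and assume that $G$ is not quasiprimitive. Then $G$ is semiprimitive and almost elusive if and only if one of the following holds.
\begin{itemize}
\item[{\rm (i)}] $P=(\Z/r^e\Z)^d$ with $r$ prime and $e\geqs2$, the action on $P/rP$ embeds $H$ as a transitive subgroup of $\GL_d(r)$, and either
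\begin{itemize}
\item[{\rm (a)}] $H\leqs\GaL_1(r^d)$, or $r$ does not divide $|H|$, or $(r^d,H)=(3^6,\SL_2(13))$; or
\item[{\rm (b)}] $(r^d,H)=(3^2,\SL_2(3))$ or $(3^4,2.S_5^-)$, and $1+h+h^2\neq0$ in $\End(P)$ for an element $h\in H$ of order $3$.
\end{itemize}
\item[{\rm (ii)}] $P$ is generalised quaternion and $H=1$, or $P=Q_8$ and $H=C_3$ or $S_3$.
\item[{\rm (iii)}] $P$ is a Suzuki $2$-group, $H$ is transitive on the involutions of $P$, and $O_2(H)=1$.
\end{itemize}
Moreover, for each $e\geqs2$ and each transitive subgroup of $\GL_d(r)$ named in {\rm (i)}, there is exactly one such group $G$ up to permutation isomorphism.
\end{theorem}

Next we consider the groups with no regular normal subgroup. Let $\SL_2^{\pm}(p)$ be the group of matrices in $\GL_2(p)$ of determinant $\pm1$, and let $\alpha(n)$ be the set of prime divisors of $n$.

\begin{theorem}\label{t:nonreg}
Let $G$ be a transitive permutation group that is not quasiprimitive and has no regular normal subgroup. Then $G$ is semiprimitive and almost elusive if and only if, up to permutation isomorphism,
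\[
G=\SL_2(p)\mbox{ or }\SL_2^{\pm}(p),\qquad
H=G\cap\left\{\begin{pmatrix}\lambda&\mu\\0&\pm\lambda^{-1}\end{pmatrix}:\lambda,\mu\in\F_p,\ \lambda^m=1\right\},
\]
where $p\geqs7$ is a Mersenne prime, $m$ divides $(p-1)/2$ and $\alpha(m)=\alpha((p-1)/2)$.
\end{theorem}

Together, these two theorems give our main result.

\begin{theorem}\label{t:main}
A finite semiprimitive permutation group is almost elusive if and only if it is either
\begin{itemize}
\item[{\rm (i)}] a quasiprimitive almost elusive group (these are determined in \cite{BH,Hall1,Hall,HP}); or
\item[{\rm (ii)}] one of the groups in Theorem \ref{t:reg} or Theorem \ref{t:nonreg}.
\end{itemize}
\end{theorem}

\begin{remark}
We add some comments on these statements.
\begin{itemize}
\item[(a)] In Theorem \ref{t:reg}(i), only finitely many of the linear groups lie outside $\GaL_1(r^d)$; see Theorem \ref{t:hering}.
\item[(b)] The list in Theorem \ref{t:reg}(i) cannot be read off from the affine case. The groups $2^{2f}{:}\SL_2(2^f)$ with $f\geqs2$ are almost elusive, but have no analogue with $e\geqs2$. In the other direction, the groups in (i)(b) are almost elusive although their primitive quotients $3^2{:}\SL_2(3)$ and $3^4{:}(2.S_5^-)$ are not.
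\item[(c)] Every Suzuki $2$-group occurs in Theorem \ref{t:reg}(iii). For example, the Borel subgroups of ${}^2B_2(q)$ and ${\rm PGU}_3(q)$, with $q\geqs4$ even, are almost elusive of degree $q^2$ and $q^3$.
\item[(d)] The proofs of Theorems \ref{t:reg} and \ref{t:nonreg} do not use the tables of quasiprimitive examples, and they involve no new computer calculations. They depend on the classification of finite simple groups through the results quoted in Sections \ref{ss:pre1} and \ref{ss:pre2}.
\end{itemize}
\end{remark}

Our first corollary shows that the classification in \cite{Hall} remains valid under the weaker hypothesis of Giudici's theorem.

\begin{corol}\label{c:innate}
Every almost elusive group with a transitive minimal normal subgroup is quasiprimitive.
\end{corol}

\begin{corol}\label{c:deg}
Let $G$ be a semiprimitive almost elusive group that is not quasiprimitive, with derangements of prime order $r$.
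\begin{itemize}
\item[{\rm (i)}] The degree of $G$ is a power of $r$, unless $G$ is as in Theorem \ref{t:nonreg} with $m<(p-1)/2$.
\item[{\rm (ii)}] $G$ has at most one non-abelian composition factor. Any such factor is $A_5$, $\Li_2(13)$, or $\Li_2(p)$ with $p$ a Mersenne prime.
\end{itemize}
\end{corol}

We do not classify all transitive almost elusive groups, and in particular we do not treat the biquasiprimitive ones. The following observation shows that the general problem contains the classification of elusive groups, which is open, and that Corollary \ref{c:deg}(ii) fails completely without semiprimitivity.

\begin{propos}\label{p:limit}
A transitive group $E$ of degree at least two is elusive if and only if $E\wr C_2$ is almost elusive in its imprimitive action. Moreover, every finite group is a quotient of an almost elusive group that has a nontrivial semiregular normal subgroup.
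\end{propos}

The paper is organised as follows. We prove Theorem \ref{t:reg} in Section \ref{s:reg}. The main task there is to decide which transitive linear groups lift to $\Z/r^e\Z$ with a certain cohomology group vanishing; for $e=1$ this condition is equivalent to the Jordan form criterion in \cite[Corollary 3.5]{Hall}. In Section \ref{s:nonreg} we prove Theorem \ref{t:nonreg} by passing to a quasiprimitive quotient and asking when its derangements lift to elements of prime order. As in \cite{G,BG,Hall}, the results of Liebeck, Praeger and Saxl \cite{LPS} are essential at this point. A similar division into regular normal subgroups and non-split extensions occurs in the study of semiprimitive groups of rank three \cite{HLZ}. The corollaries and Proposition \ref{p:limit} are proved in Section \ref{s:cor}.

\medskip

\noindent\textbf{Notation.} We follow \cite{Hall} for the names of simple groups. For a group $X$ we put $\alpha(X)=\alpha(|X|)$ and $X^\#=X\setminus\{1\}$, and we write $O_r(X)$ for its largest normal $r$-subgroup. We write $\Z_3$ for the $3$-adic integers and $J_2$ for a unipotent Jordan block of size two.

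\section{Groups with a Regular Normal Subgroup}\label{s:reg}

\subsection{Preliminary results}\label{ss:pre1}

\begin{lem}\label{l:semi}
Let $G$ be almost elusive with derangements of prime order $r$, and let $K\neq1$ be a semiregular normal subgroup. Then $K$ is an $r$-group, and its elements of order dividing $r$ form a subgroup $V\leqs Z(K)$. Moreover, $G$ is transitive on $V^\#$, and every element of prime order in $G\setminus V$ has a fixed point.
\end{lem}
\begin{proof}
The elements of prime order in $K$ are derangements, so they make up the unique class of such elements. Thus $K$ is an $r$-group. The class meets the normal subgroup $Z(K)$, so it is contained in it.
\end{proof}

The next theorem combines work of Higman \cite{Hig}, Shult \cite{Shult}, Shaw, Gross, Bryukhanova and Wilkens, and it was completed by Li and Zhu \cite[Theorem 1.1]{LZ}. For the last sentence, see \cite[Theorem VIII.7.9]{HB}.

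\begin{thm}\label{t:LZ}
Let $P\neq1$ be an $r$-group such that $\Aut(P)$ is transitive on the elements of order $r$. Then $P$ is homocyclic, generalised quaternion or a Suzuki $2$-group, and in the last two cases $\Aut(P)$ is soluble. If $P$ is a Suzuki $2$-group, then $Z(P)=\Phi(P)=\{x\in P:x^2=1\}$ and $|P:Z(P)|$ is $|Z(P)|$ or $|Z(P)|^2$.
\end{thm}

We also need Hering's theorem, in the form given in \cite[Appendix 1]{Lieb}.

\begin{thm}\label{t:hering}
Let $H\leqs\GL_d(r)$ be transitive, with $r$ prime. Then one of the following holds.
\begin{itemize}
\item[{\rm (a)}] $H\leqs\GaL_1(r^d)$.
\item[{\rm (b)}] $r^d=q^a$, and $\SL_a(q)\normeq H$ with $a\geqs2$ or $\Sp_a(q)\normeq H$ with $a\geqs4$.
\item[{\rm (c)}] $r^d=q^6$ is even and $G_2(q)'\normeq H$.
\item[{\rm (d)}] $r^d=2^4$ and $H=A_6$ or $A_7$.
\item[{\rm (e)}] $d=2$, and $Q_8\normeq H$ with $r\in\{5,7,11,23\}$ or $\SL_2(5)\normeq H$ with $r\in\{11,19,29,59\}$.
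\item[{\rm (f)}] $r^d=3^4$, $E=2^{1+4}_-\normeq H$ and $H/E\leqs S_5$.
\item[{\rm (g)}] $r^d=3^4$ and $\SL_2(5)\normeq H\leqs\GaL_2(9)$.
\item[{\rm (h)}] $r^d=3^6$ and $H=\SL_2(13)$.
\end{itemize}
\end{thm}

\begin{lem}\label{l:crit}
Let $G=P{:}H$, where $P\neq1$ is a regular normal $r$-subgroup and $H$ is a point stabiliser.
\begin{itemize}
\item[{\rm (i)}] $G$ is semiprimitive if and only if $H$ is faithful on every irreducible quotient of $P/\Phi(P)$.
\item[{\rm (ii)}] $G$ is almost elusive if and only if $H$ is transitive on the elements of order $r$ in $P$ and, for each $h\in H$ of order $r$, every element of order $r$ in $Ph$ is $P$-conjugate to $h$.
\end{itemize}
\end{lem}
\begin{proof}
Identify $\Omega$ with $P$. If $P/Y$ is an irreducible quotient of $P/\Phi(P)$, then the kernel of $G$ on the cosets of $Y$ is $YC_H(P/Y)$. This subgroup is intransitive, and it is semiregular if and only if $C_H(P/Y)=1$. The orbits of any intransitive normal subgroup are the cosets of a proper $H$-invariant subgroup of $P$, and this lies in some such $Y$. So every intransitive normal subgroup lies in one of these kernels, which proves (i).

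By Sylow's theorem, every element of prime order other than $r$ has a fixed point. An element of order $r$ outside $P$ lies in $Ph$ for some $h\in H$ of order $r$. Since $P$ is transitive, it has a fixed point if and only if it is $P$-conjugate to $h$. Now (ii) follows from Lemma \ref{l:semi}.
\end{proof}

\subsection{Homocyclic groups}\label{ss:homo}

Let $R=\Z/r^e\Z$ and let $\bar\rho:H\to\GL_d(r)$ be a representation with module $V$. A \emph{lift} to $R$ is a homomorphism $\rho:H\to\GL_d(R)$ that reduces to $\bar\rho$. We also call the module $P=R^d$ a lift of $V$. Two lifts are \emph{equivalent} if they are conjugate by a matrix congruent to $1$ modulo $r$.

For $h\in H$ of order $r$, put $\nu=1+h+\dots+h^{r-1}$, so that
\[
H^1(\gen h,P)=\ker\nu/(h-1)P.
\]
We call $P$ \emph{good} if this group is zero for every such $h$. This is precisely the second condition in Lemma \ref{l:crit}(ii).

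Recall that the obstruction to lifting a lift from $\Z/r^e\Z$ to $\Z/r^{e+1}\Z$ lies in $H^2(H,\End V)$. When it vanishes, the choices differ by the $1$-cocycles with values in $\End V$, and coboundaries give equivalent lifts.

\begin{lem}\label{l:lift}
With this notation, the following hold.
\begin{itemize}
\item[{\rm (i)}] If $V$ is free over $\F_r\gen h$, then every lift is free over $R\gen h$. If $V$ is a projective $\F_rH$-module, then it has a unique lift to $R$ up to equivalence, and this lift is good.
\item[{\rm (ii)}] Suppose that a Sylow $r$-subgroup of $H$ has order $r$ and normaliser $N$. Then restriction is a bijection between the equivalence classes of lifts of $\bar\rho$ and those of $\bar\rho|_N$.
\item[{\rm (iii)}] If $V$ lifts to $\Z/r^2\Z$, then so does every direct summand of $V$.
\end{itemize}
\end{lem}
\begin{proof}
The first claim in (i) follows from Nakayama's lemma and a comparison of orders. If $V$ is projective then so is $\End V$, so its first and second cohomology groups vanish. This gives (i).

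In (ii), distinct Sylow $r$-subgroups intersect trivially. By the stable element theorem, restriction $H^j(H,\End V)\to H^j(N,\End V)$ is therefore bijective for $j\geqs1$. Let $\sigma$ be a lift of $\bar\rho|_N$ to $\Z/r^{e+1}\Z$, and assume by induction that its reduction modulo $r^e$ extends to a lift $\rho$ of $\bar\rho$. The obstruction for $\rho$ restricts to zero on $N$, so $\rho$ lifts further. Every $1$-cocycle on $N$ extends to $H$, so we can adjust the result to agree with $\sigma$ on $N$. Hence restriction is surjective. For injectivity, suppose that $g\equiv1\pmod r$ intertwines the restrictions of two lifts $\rho,\rho'$. Then $|H:N|^{-1}\sum_{xN}\rho(x)g\rho'(x)^{-1}$ intertwines $\rho$ and $\rho'$, and it is congruent to $1$ modulo $r$.

For (iii), write a lift in block form. The off-diagonal blocks are divisible by $r$, so each diagonal block is multiplicative modulo $r^2$.
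\end{proof}

Results like the next one go back to Sah \cite{Sah}. We need a version over the prime field, so we give a proof.

\begin{lem}\label{l:nolift}
Let $q\geqs4$ be a power of $r$. Then $\F_q^2$, viewed as an $\F_r\SL_2(q)$-module, has no lift to $\Z/r^2\Z$.
\end{lem}
\begin{proof}
Suppose that it has one. For $\beta\in\F_q$, the matrix $\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ lifts to $1+n_\beta$, where
\[
n_\beta=\begin{pmatrix}ra_\beta&B_\beta\\ rc_\beta&rd_\beta\end{pmatrix}
\]
and $B_\beta$ reduces to $\beta$. We regard $a_\beta,c_\beta,d_\beta$ as elements of $\End_{\F_r}(\F_q)$. The $n_\beta$ commute, and $(1+n_\beta)^r=1$. Also $n_\beta^2\equiv0\pmod r$, so $rn_\beta^2=n_\beta^4=0$.

If $r\geqs5$, then $(1+n_1)^r=1+rn_1\neq1$, a contradiction.

If $r=3$, then $3n_\beta+n_\beta^3=0$. The upper right block gives $\beta+\beta c_\beta\beta=0$, so $c_\beta=-\beta^{-1}$ for $\beta\neq0$. The upper left block of $n_1n_\beta=n_\beta n_1$ gives $c_\beta=\beta c_1$. Thus $\beta^2=1$ for all $\beta\neq0$, which is false.

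If $r=2$, then the upper right blocks of $2n_\beta+n_\beta^2=0$ and $n_1n_\beta=n_\beta n_1$ give
\[
a_\beta\beta+\beta d_\beta=\beta,\qquad a_1\beta+\beta d_1=a_\beta+d_\beta.
\]
Averaging over conjugation by $\F_q^\times$ defines a projection $\pi:\End_{\F_2}(\F_q)\to\F_q$ that is $\F_q$-linear on both sides. The first equation gives $\pi(a_\beta+d_\beta)=1$ for $\beta\neq0$. The second then gives $\beta=1$ for all $\beta\neq0$, which is false.
\end{proof}

\begin{lem}\label{l:rank2}
Let $r=3$ and $e\geqs2$, and let $\cO=R$ or $R[i]$, where $i^2=-1$. Suppose that $h\in\GL_2(\cO)$ has order $3$ and is nontrivial modulo $3$. Then the conditions $H^1(\gen h,\cO^2)=0$, $\nu\neq0$ and $\det h\neq1$ are equivalent.
\end{lem}
\begin{proof}
Let $t$ and $\delta$ be the trace and determinant of $h$, and put $P=\cO^2$. Since $h$ is non-scalar modulo $3$, the matrices $1$ and $h$ are linearly independent over $\cO$. By the Cayley--Hamilton theorem, $1=h^3=(t^2-\delta)h-t\delta$, so $t\delta=-1$. As $\delta^3=1$, we have $\delta=1+c$ with $3c=0$. Then $c^2=0$ and $t=-1+c$, so
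\[
\nu=(t+1)h+1-\delta=c(h-1).
\]
If $c=0$, then $\nu=0$ and $H^1(\gen h,P)=P/(h-1)P\neq0$. If $c\neq0$, then $\nu\neq0$ and $\ker\nu$ consists of the $x$ with $(h-1)x\in3P$. Since $h$ acts as $J_2$ modulo $3$, this set is $(h-1)P+3P$. It equals $(h-1)P$, because $3=(h-1)(c-h-2)$.
\end{proof}

\begin{lem}\label{l:L32}
Let $r=2$ and $e\geqs1$, and let $P$ be a lift of the natural module for $\SL_3(2)$. If $s\in\SL_3(2)$ has order $4$, then $C_P(s)=(1+s^2)P$ and $H^1(\gen{s^2},P)\neq0$.
\end{lem}
\begin{proof}
Modulo $2$, the element $s$ has a single Jordan block. Hence $P\cong R[X]/(f)$, where $f$ is the characteristic polynomial of $s$. Write $X^4-1=f(X)(X-c)$. Since $\SL_3(2)$ is perfect, $f(0)=-\det s=-1$. Therefore $c=-1$ and $f=(X-1)(X^2+1)$. It follows that $C_P(s)=(1+s^2)P$ and $\ker(1+s^2)=(s-1)P\neq0$. By Nakayama's lemma, $(s^2-1)P$ is a proper submodule of $(s-1)P$.
\end{proof}

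We now construct the examples in Theorem \ref{t:reg}(i)(b).

\begin{prop}\label{p:exc}
Let $r=3$ and $e\geqs2$, and let $(d,H)=(2,\SL_2(3))$ or $(4,2.S_5^-)$. Then $\GL_d(3)$ has a unique conjugacy class of transitive subgroups isomorphic to $H$. Such a subgroup has exactly three lifts to $R$ up to equivalence. Two of these are good, namely those with $\nu\neq0$, and their images are conjugate in $\GL_d(R)$.
\end{prop}
\begin{proof}
First let $H=\SL_2(3)$. The Hurwitz quaternion order has unit group $H$, and it becomes $M_2(\Z_3)$ over $\Z_3$. This gives a lift $\rho_0$ of determinant $1$. The subgroup $Q_8$ has a unique lift, whose image spans $M_2(R)$. So every lift of $H$ is equivalent to $\chi\rho_0$ for a character $\chi:H/Q_8\to1+3R$. There are three such characters, and Lemma \ref{l:rank2} shows that $\chi\rho_0$ is good if and only if $\chi\neq1$, if and only if $\nu\neq0$. The quaternion $1+i$ is invertible over $\Z_3$, normalises $H$ and inverts $H/Q_8$. It therefore conjugates one good image to the other.

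Now let $H=2.S_5^-$. The two $2$-dimensional irreducible $\F_9\SL_2(5)$-modules are interchanged both by $H$ and by the field automorphism. They induce to the same absolutely irreducible $H$-module, which can be written over $\F_3$. Call this $\F_3H$-module $V$. The unique involution $z$ acts as $-1$, and elements of order $5$ fix no non-zero vector. So the stabilisers of non-zero vectors have order dividing $3$, and $H$ is transitive on the $80$ such vectors. By Theorem \ref{t:hering}, any transitive copy of $H$ is in case (g), and so it affords $V$.

Let $h\in H$ have order $3$ and put $N=N_H(\gen h)$. Then $N=\gen h{:}\gen{i,j}$ with $\gen{i,j}\cong Q_8$, where $i$ maps to a transposition and centralises $h$, and $j$ inverts $h$. By Lemma \ref{l:lift}(ii), it suffices to find the lifts of $V|_N$. These are modules for $\Lambda=\Z_3N/(z+1)$. The element $\tau=(h-h^{-1})i$ is central in $\Lambda$, and
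\[
\tau^2=3-\nu,\qquad \tau^3=3\tau,\qquad 2h=2-\tau^2-\tau i.
\]
Since $\Z_3Q_8/(z+1)\cong M_2(\Z_3)$, a comparison of ranks gives
\[
\Lambda\cong M_2(A),\qquad A=\Z_3[\tau]/(\tau^3-3\tau).
\]
Thus a lift $P$ has the form $M\oplus M$, where $M$ is an $A$-module that is free of rank $2$ over $R$.

Note that $\tau$ is a unit multiple of $h-1$ in $\Lambda$, and that $h$ has two Jordan blocks of size $2$ on $V$. So $\tau$ acts on $M/3M$ as a non-zero nilpotent matrix. By lifting a fixed generator of $M/3M$, we see that the equivalence classes of lifts correspond to the modules
\[
M=R[\tau]/(\tau^2-a\tau-b),\qquad a,b\in3R,
\]
on which $\tau^3=3\tau$. This relation says that $ab=0$ and $a^2+b=3$. Then $b$ is $3$ times a unit, so $3a=0$ and $b=3$. Hence there are three lifts, given by $a\in\{0,\pm3^{e-1}\}$, and $\nu=3-\tau^2=-a\tau$.

If $a=0$, then $\nu=0$ and $P$ is not good. If $a\neq0$, then $\ker\nu=\tau P+3P$. Since $3=\tau(\tau-a)$, this equals $\tau P=(h-1)P$, and $P$ is good. Finally, twisting by the sign character of $S_5$ preserves the isomorphism type of $V$ and the image of a lift, and it replaces $a$ by $-a$. So the two good lifts have conjugate images.
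\end{proof}

\begin{prop}\label{p:homo}
Let $H\leqs\GL_d(r)$ be transitive with natural module $V$, and let $e\geqs2$. If $H$ is as in Theorem \ref{t:reg}{\rm (i)(a)}, then $V$ is projective. In all other cases, $V$ has a good lift to $R$ only if $(r^d,H)=(3^2,\SL_2(3))$ or $(3^4,2.S_5^-)$.
\end{prop}
\begin{proof}
A Sylow $r$-subgroup of $\GaL_1(r^d)$ is conjugate to a group of field automorphisms. By the normal basis theorem, $V$ is free over it. So $V$ is projective if $H\leqs\GaL_1(r^d)$, and the same is clear if $r$ does not divide $|H|$. If $H=\SL_2(13)$, then the stabiliser of a non-zero vector is a Sylow $3$-subgroup $\gen h$, and it fixes $|N_H(\gen h):\gen h|=8$ non-zero vectors. So $h$ has two Jordan blocks of size $3$, and $V$ is projective. This covers cases (a), (e) and (h) of Theorem \ref{t:hering}, case (b) with $q^a=2^2$, and case (f) when $3$ does not divide $|H|$.

In the other cases, let $P$ be a good lift. Then $P/r^2P$ is a lift to $\Z/r^2\Z$. By Lemmas \ref{l:lift}(iii) and \ref{l:nolift}, $H$ has no subgroup $\SL_2(q_0)$ with $q_0\geqs4$ whose natural module is a direct summand of $V$. This excludes the following cases:
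\begin{itemize}
\item case (b) with $q\geqs4$;
\item case (b) with $a\geqs4$, since $\SL_2(q^2)\leqs\Sp_4(q)$;
\item case (c) with $q\geqs4$, since $G_2(q)$ contains $\SL_3(q)$, for which $V$ is the sum of the natural module and its dual (see \cite[Lemma 2.9]{Hall});
\item case (d), since every subgroup $A_6$ of $\GL_4(2)\cong A_8$ is conjugate to $\Sp_4(2)'$, which contains $\SL_2(4)$.
\end{itemize}
Lemma \ref{l:L32} excludes $\SL_3(2)$. Lemma \ref{l:rank2} excludes $\GL_2(3)$, whose elements of order $3$ lie in the derived subgroup. Apart from $\SL_2(3)$, four cases remain.

\smallskip
\noindent\emph{Case 1: $\SL_3(3)\leqs H$.} Let $X=\{\diag(g,\det g^{-1}):g\in\GL_2(3)\}$. The fixed points of the central involution of $X$ form an $X$-invariant direct summand $P_1$ of $P$ of rank $1$. An element $h\in X'$ of order $3$ acts trivially on $P_1$, so $H^1(\gen h,P_1)\neq0$. This is a contradiction.

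\smallskip
\noindent\emph{Case 2: $G_2(2)'\cong\Un_3(3)\leqs H$.} A Borel subgroup of $\Un_3(3)$ has the form $E{:}\gen g$, where $E=3^{1+2}$ has exponent $3$ and $g$ has order $8$. Here $g$ inverts $Z(E)=\gen w$, and $h=g^4$ inverts $E/Z(E)$. Faithful irreducible $\F_2E$-modules have dimension $6$, so $w$ fixes no non-zero vector of $V$. Thus $P$ is free of rank $3$ over $\cO=R[w]$, where $w^2+w+1=0$.

The element $g$ is semilinear and commutes with the linear map $g^2$, so $\delta=\det_{\cO}(g^2)$ lies in $R$. Since $\Un_3(3)$ is perfect,
\[
\det\nolimits_{\cO}(h)=\delta^2=\det\nolimits_R(g^2)=1.
\]
Choose $x\in E\setminus Z(E)$ inverted by $h$. The three eigenspaces of $x$ over $\cO$ are permuted transitively by $E$, so each has rank $1$. The involution $h$ interchanges two of them and preserves $P_1=C_P(x)$. As $\det_{\cO}(h)=1$, it acts as $-1$ on $P_1$. Thus $H^1(\gen h,P_1)=P_1/2P_1\neq0$, a contradiction.

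\smallskip
\noindent\emph{Case 3: $H$ is in case {\rm (f)} and $3$ divides $|H|$.} Since $5$ divides $|H|$, we have $H/E\geqs A_5$. So an element $h$ of order $3$ lies in $H'$. It has a $2$-dimensional fixed space on $E/Z(E)$, so $[E,h]\cong Q_8$ and $C_E(h)\cong D_8$. An element $i\in C_E(h)$ of order $4$ makes $P$ a free module of rank $2$ over $\cO=R[i]$. Another element of $C_E(h)$ inverts $i$, so $\delta=\det_{\cO}(h)$ lies in $R$. Now $\delta^2=\det_R(h)=1$ and $\delta^3=1$. Hence $\delta=1$, contrary to Lemma \ref{l:rank2}.

\smallskip
\noindent\emph{Case 4: $H$ is in case {\rm (g)}.} The centraliser of $\SL_2(5)$ in $\GL_4(3)$ is $\F_9^\times$. If $H$ contains an element $i\in\F_9^\times$ of order $4$, then the perfect group $\SL_2(5)$ acts on $P$ as a subgroup of $\SL_2(R[i])$, contrary to Lemma \ref{l:rank2}. So $H/\{\pm1\}$ embeds in $S_5$. Since $80$ divides $|H|$, we get $|H|=240$, and the stabilisers of non-zero vectors have order $3$. Thus $-1$ is the only involution, and $H=2.S_5^-$.
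\end{proof}

\subsection{Suzuki 2-groups}

\begin{prop}\label{p:suz}
Let $P$ be a Suzuki $2$-group. Suppose that $H\leqs\Aut(P)$ is transitive on the involutions of $P$ and that $O_2(H)=1$. Then $P{:}H$ is semiprimitive and almost elusive.
\end{prop}
\begin{proof}
Put $V=Z(P)$, $W=P/V$ and $q=|V|$. Squaring induces an $H$-equivariant quadratic map $Q:W\to V$, whose polar form $b$ is given by commutation. By Theorem \ref{t:LZ}, $Q$ has no non-zero root, $|W|\in\{q,q^2\}$ and $H$ is soluble. So by Theorem \ref{t:hering}, $H$ induces a subgroup of $\GaL_1(q)$ on $V$. Also $H$ is faithful on $W$, because $C_H(W)$ is a normal $2$-subgroup.

If $U\neq0$ is a submodule of $W$, then $Q$ maps $U^\#$ onto $V^\#$ with fibres of equal size. So $q-1$ divides $|U|-1$. Hence either $|U|=q^2$, or $|U|=q$ and $Q|_U$ is a bijection.

\smallskip
\noindent\emph{Step 1: $P{:}H$ is semiprimitive.} Suppose not. By Lemma \ref{l:crit}(i), there are a submodule $U$ with $0\neq U\neq W$ and a minimal normal subgroup $M$ of $H$ that centralises $W/U$. Then $M$ has odd order, so $C_W(M)$ is a non-zero submodule. Thus $Q(C_W(M))=V$, and $M$ centralises $V$. As $Q|_U$ is a bijection, $M$ also centralises $U$, and hence $W$. This is a contradiction.

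\smallskip
\noindent\emph{Step 2: if $|W|=q^2$ and $0\neq w\in W$, then $w^\perp=\{u:b(u,w)=0\}$ has order $q$.} For $\lambda$ in the dual space $V^*$, put $S_\lambda=\sum_{u\in W}(-1)^{\lambda(Q(u))}$. Then $\sum_\lambda S_\lambda=q$ and $S_0=q^2$. The group $H$ has equally many orbits on $V$ and $V^*$, so the sums $S_\lambda$ with $\lambda\neq0$ are all equal. Hence they all equal $-q$. But $S_\lambda^2$ is either $0$ or $|W|$ times the order of the radical of $\lambda\circ b$. So $\lambda\circ b$ is non-degenerate for every $\lambda\neq0$, which means that $b(\,\cdot\,,w)$ maps $W$ onto $V$.

\smallskip
\noindent\emph{Step 3: $W$ is free over $\F_2\gen h$ for every involution $h\in H$.} It suffices to show that $|C_W(h)|^2\leqs|W|$. Suppose first that $h$ is nontrivial on $V$. Then it induces an involution in $\GaL_1(q)$, so $V$ is free and $|C_V(h)|^2=q$. Now $Q$ maps $C_W(h)$ into $C_V(h)$. If $|W|=q$, then $Q$ is injective and we are done. If $|W|=q^2$, then the Chevalley--Warning theorem gives $\dim C_W(h)\leqs2\dim C_V(h)$, since $Q$ has no non-zero root. Again we are done.

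Suppose instead that $h$ centralises $V$. Then $Q$ is not injective, so $|W|=q^2$. For $u\in C_W(h)$ and $y\in W$ we have
\begin{equation}\label{e:orth}
b(u,y+y^h)=b(u,y)+b(u,y)^h=0.
\end{equation}
Since $[W,h]\neq0$, Step 2 gives $|C_W(h)|\leqs q$.

\smallskip
\noindent\emph{Step 4: $P{:}H$ is almost elusive.} Let $h\in H$ and $xh\in Ph$ be involutions. By Lemma \ref{l:crit}(ii), we must show that they are $P$-conjugate. The image of $x$ in $W$ lies in $C_W(h)$, which equals $[W,h]$ by Step 3. After conjugating $xh$ by an element of $P$, we may therefore assume that $x\in C_V(h)$. If $h$ is nontrivial on $V$, then $V$ is free and $xh$ is $V$-conjugate to $h$.

Suppose that $h$ centralises $V$. By \eqref{e:orth}, $Q$ is additive on $[W,h]$. It has trivial kernel and $|[W,h]|=q$, so it maps $[W,h]$ onto $V$. Thus $x=z^2$ for an element of the form $z=y^{-1}y^h$ with $y\in P$. Since $z^h=z^{-1}$, we obtain $h^z=z^{-2}h=xh$.
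\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}

Suppose that $G$ is semiprimitive and almost elusive. By Lemmas \ref{l:semi} and \ref{l:crit}, $P$ is an $r$-group, $H$ is transitive on its elements of order $r$, and $H$ is faithful on every irreducible quotient of $P/\Phi(P)$. In particular, $O_r(H)=1$. We apply Theorem \ref{t:LZ}.

If $P$ is a Suzuki $2$-group, then (iii) holds. If $P$ is generalised quaternion, then (ii) holds, because $\Aut(Q_8)=S_4$ and $\Aut(P)$ is a $2$-group when $|P|>8$. Finally, let $P=(\Z/r^e\Z)^d$. Multiplication by $r^{e-1}$ identifies $P/rP$ with $r^{e-1}P$, so $H$ is a transitive subgroup of $\GL_d(r)$. As $G$ is not primitive, $e\geqs2$. By Lemma \ref{l:crit}(ii), $P$ is a good lift, so (i) holds by Propositions \ref{p:exc} and \ref{p:homo}.

We turn to the converse. In case (i), the same two propositions and Lemma \ref{l:lift}(i) show that $P$ is good, and they also give the assertion on existence and uniqueness. So Lemma \ref{l:crit} applies. In case (ii), the lemma applies as well: $P$ has a unique involution, and if $|H|$ is even then $G=\GL_2(3)$, whose non-central involutions are all conjugate. Case (iii) is Proposition \ref{p:suz}. \qed

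\section{Groups without a Regular Normal Subgroup}\label{s:nonreg}

\subsection{Preliminary results}\label{ss:pre2}

We first collect the facts that we need about simple groups.

\begin{thm}\label{t:simple}
Let $T$ be a non-abelian simple group acting on the cosets of a proper subgroup $S$.
\begin{itemize}
\item[{\rm (i)}] If $T$ is elusive, then $(T,S)=({\rm M}_{11},\Li_2(11))$.
\item[{\rm (ii)}] If $T$ has no derangement of odd prime order, then $(T,S)$ is $({\rm M}_{11},\Li_2(11))$, $({}^2F_4(2)',\Li_2(25))$, $(A_n,A_{n-1})$ with $n\geqs8$ a power of $2$, or $(\Li_2(p),C_p{:}C_m)$ with $p$ and $m$ as in Theorem \ref{t:nonreg}.
\item[{\rm (iii)}] If $\alpha(S)=\alpha(T)$, then $T$ is an alternating group, a group ${\rm PSp}_{2n}(q)$, $\Omega_{2n+1}(q)$ or ${\rm P}\Omega^+_{2n}(q)$ with $n$ even, or one of
\[
\begin{array}{c}
\Li_6(2),\ \Un_3(3),\ \Un_3(5),\ \Un_4(2),\ \Un_4(3),\ \Un_5(2),\ \Un_6(2),\ \Sp_6(2),\ G_2(3),\\[2pt]
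{}^2F_4(2)',\ {\rm M}_{11},\ {\rm M}_{12},\ {\rm M}_{24},\ {\rm HS},\ {\rm McL},\ {\rm Co}_2,\ {\rm Co}_3.
\end{array}
\]
\end{itemize}
\end{thm}
\begin{proof}
Part (i) is a special case of Giudici's theorem \cite{G}. Part (ii) follows from \cite[Theorem 2.3]{BG} if $|T:S|$ has an odd prime divisor, and from Guralnick's list of subgroups of prime power index \cite{Gur} if it does not. Part (iii) is contained in \cite[Corollary 5 and Table 10.7]{LPS}.
\end{proof}

\begin{lem}\label{l:mers}
The groups listed in Theorem \ref{t:nonreg} are faithful, semiprimitive and almost elusive. They are not quasiprimitive and have no regular normal subgroup.
\end{lem}
\begin{proof}
The normal subgroups of $G$ are $1$, $\{\pm1\}$, $\SL_2(p)$ and $G$. Since $m$ is odd, $-1\notin H$. So the action is faithful, and $\{\pm1\}$ is semiregular and intransitive. The subgroup $\SL_2(p)$ is transitive and not regular.

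Let $s$ be an odd prime divisor of $|G|$. As $p+1$ is a power of $2$, the prime $s$ divides $|H|$. The Sylow $s$-subgroups of $G$ are cyclic, so every element of order $s$ is conjugate into $H$. Non-central involutions exist only when $G=\SL_2^\pm(p)$, and they are then conjugate to $\diag(1,-1)\in H$. Thus $-1$ is the only derangement of prime order.
\end{proof}

\subsection{Proof of Theorem \ref{t:nonreg}}

By Lemma \ref{l:mers}, only one implication remains. For the rest of this section, $G$ is semiprimitive and almost elusive, is not quasiprimitive, and has no regular normal subgroup.

Let $K$ be maximal among the intransitive normal subgroups of $G$. Then $K$ is nontrivial and semiregular, and we define $r$ and $V$ as in Lemma \ref{l:semi}. By the maximality of $K$, the group $\bar G=G/K$ acts faithfully and quasiprimitively on the set $\Sigma$ of $K$-orbits. The image $\bar H\cong H$ of $H$ is a point stabiliser in this action.

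Let $\bar N=N/K$ be a minimal normal subgroup of $\bar G$. If $\bar N$ were abelian, then it would be regular on $\Sigma$, and $N$ would be regular on $\Omega$. So $\bar N=T_1\times\dots\times T_k$, where the $T_j$ are conjugate non-abelian simple groups. Put $T=T_1$ and $S=T\cap\bar H$. Then $S\neq T$, since $T$ is a nontrivial normal subgroup of the transitive group $\bar N$. An element of $T$ has a fixed point on $\Sigma$ if and only if it is $T$-conjugate into $S$. Thus ``derangement in $T$'' has the same meaning for $\Sigma$ and for the cosets of $S$.

\begin{lem}\label{l:key}
Every derangement of prime order in $\bar G$ has order $r$, and has no preimage of order $r$ in $G$. In particular, $\alpha(T)\subseteq\alpha(S)\cup\{r\}$ and $C_{\bar G}(\bar N)=1$.
\end{lem}
\begin{proof}
A preimage of prime order would be a derangement outside $V$, contrary to Lemma \ref{l:semi}. Every element of prime order other than $r$ has such a preimage, since $K$ is an $r$-group. This proves the first assertion and the inclusion, so $S\neq1$. If $C_{\bar G}(\bar N)$ were nontrivial, then it would be transitive, and $\bar N$ would be semiregular. This contradicts $S\neq1$.
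\end{proof}

Let $L$ be the last term of the derived series of $N$. Then $L$ is perfect and normal in $G$, and $N=LK$. By Lemma \ref{l:semi} it is not semiregular, so it is transitive.

\begin{prop}\label{p:cent}
The subgroup $L$ centralises $K$.
\end{prop}
\begin{proof}
Suppose not. Then $\Aut(K)$ is insoluble, so $K$ is homocyclic by Theorem \ref{t:LZ}. Hence $K$ is a lift of the $\bar G$-module $V$, in the sense of Section \ref{ss:homo}. The kernel of $\Aut(K)\to\GL(V)$ is an $r$-group, so $L$ does not centralise $V$. By Lemma \ref{l:key}, $\bar N$ is the unique minimal normal subgroup of $\bar G$. Therefore $\bar G$ is a transitive subgroup of $\GL(V)$ with no nontrivial soluble normal subgroup. By Theorem \ref{t:hering}, $\bar N=T$ and one of the following holds, where $q$ is a power of $r$:
\begin{itemize}
\item $r$ is odd and $T=\SL_a(q)$, with $a\geqs3$ and $(a,q-1)=1$, so that $a$ is odd;
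\item $r=2$ and $T$ is $\SL_a(q)$, $\Sp_a(q)'$, $G_2(q)'$ or $A_7$.
\end{itemize}

We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $x\in T$ has order $r$ and commutes with an $r'$-element $y\in T$ such that $C_V(y)$ is a free $\F_r\gen x$-module, possibly zero. Then $x$ has a preimage of order $r$ in $G$.
\end{itemize}
Indeed, let $\hat y$ be a preimage of $y$ of order prime to $r$. By coprime action, $C_G(\hat y)$ contains a preimage $\hat x$ of $x$. So $\gen{\hat x}C_K(\hat y)$ is an extension of $C_K(\hat y)$ by $\gen x$. The direct summand $C_K(\hat y)$ of $K$ is a lift of $C_V(y)$, so it is free by Lemma \ref{l:lift}(i). Hence the extension splits.

Assume that $r$ is odd. If $T=\SL_3(3)$, then $26$ divides $|S|$ by Lemma \ref{l:key}. This is impossible, because every maximal subgroup of order divisible by $13$ has the form $13{:}3$ \cite{Atlas}. In the other cases, let $x=\diag(J_2,I_{a-2})$. If $a=3$, take $y=\diag(\mu,\mu,\mu^{-2})$ with $\mu\in\F_q^\times$ and $\mu^2\neq1$. If $a\geqs5$, take $y=\diag(-1,-1,y')$ with $y'\in\SL_{a-2}(q)$ irreducible. Then $C_V(y)=0$, so $x$ is not a derangement by $(*)$ and Lemma \ref{l:key}. Thus $r$ divides $|S|$ and $\alpha(S)=\alpha(T)$. This contradicts Theorem \ref{t:simple}(iii).

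Assume now that $r=2$. Then $(T,S)$ appears in Theorem \ref{t:simple}(ii). So either $T=\SL_4(2)\cong A_8$ and $S=A_7$, or $T=\SL_3(2)\cong\Li_2(7)$ and $S=7{:}3$.

In the first case, the $105$ transvections are the elements of cycle shape $[2^4]$, so they are derangements. But $(*)$ applies to $x=\diag(J_2,I_2)$ and $y=\diag(I_2,y')$, where $y'$ has order $3$. This contradicts Lemma \ref{l:key}.

In the second case, every involution of $T$ is a derangement. Let $s\in T$ have order $4$, and let $g\in G$ be a preimage. By Lemma \ref{l:L32}, $g^4\in C_K(s)=(1+s^2)K$. So there exists $u\in K$ with $(g^2u)^2=g^4u^{g^2}u=1$. Then $g^2u$ is a preimage of $s^2$ of order $2$, again contrary to Lemma \ref{l:key}.
\end{proof}

It follows that $Z(L)=L\cap K$. Hence $L$ is a central product of $G$-conjugate quasisimple groups $L_1,\dots,L_k$, where $L_j/Z(L_j)=T_j$ and $Z(L_j)$ is an $r$-group.

\begin{prop}\label{p:sl2}
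We have $r=2$, $L_1=\SL_2(p)$ and $S=C_p{:}C_m$, with $p$ and $m$ as in Theorem \ref{t:nonreg}.
\end{prop}
\begin{proof}
Suppose first that $Z(L_1)=1$, so that $L\cong\bar N$. By Lemma \ref{l:key}, $T$ is elusive, and so $(T,S)=({\rm M}_{11},\Li_2(11))$. The group $\bar N\cap\bar H$ contains and normalises each $T_j\cap\bar H$, and these subgroups are self-normalising in the $T_j$. So $N\cap H\cong\bar N\cap\bar H=\Li_2(11)^k$. This group is perfect, and hence lies in $L$. But then $|L:L\cap H|=|\Sigma|<|\Omega|$, although $L$ is transitive. Therefore $Z(L_1)\neq1$, and $r$ divides the order of the Schur multiplier of $T$.

Suppose that $r$ is odd. A group whose elements of order $r$ are all central has a normal $r$-complement \cite[Satz IV.5.5]{Hup}. So $L_1$ has a non-central element of order $r$. By Lemma \ref{l:key}, its image in $T$ is not a derangement, and thus $\alpha(S)=\alpha(T)$. Comparing Theorem \ref{t:simple}(iii) with the Schur multipliers in \cite{Atlas}, we find that $r=3$ and
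\[
T\in\{A_6,\ A_7,\ \Un_3(5),\ \Un_4(3),\ \Un_6(2),\ G_2(3),\ {\rm McL}\}.
\]
In each of these groups, every element $x$ of order $3$ is conjugate to its inverse \cite{Atlas}. Let $\hat x\in L_1$ be a preimage of $x$, and choose $g\in L_1$ whose image inverts $x$. Then $\hat x^{-1}\hat x^g$ is a preimage of $x^{-2}=x$. It lies in the abelian group $\gen{\hat x}Z(L_1)$, so its cube is $\hat x^{-3}(\hat x^3)^g=1$. Lemma \ref{l:key} now shows that $T$ is elusive, contrary to Theorem \ref{t:simple}(i).

So $r=2$ and Theorem \ref{t:simple}(ii) applies. The groups ${\rm M}_{11}$ and ${}^2F_4(2)'$ have trivial multiplier. If $T=A_n$, then $8$ divides $n$, and the derangements of cycle shape $[2^{n/2}]$ lift to involutions in $L_1=2.A_n$. This contradicts Lemma \ref{l:key}. Only $T=\Li_2(p)$ remains.
\end{proof}

We can now finish the proof. The group $\bar N\cap\bar H$ normalises each $T_j\cap\bar H\cong C_p{:}C_m$. So it lies in a product of Borel subgroups of the $T_j$, and it has odd order. Every involution in $\bar N$ is therefore a derangement. By Lemma \ref{l:key},
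\begin{equation}\label{e:noinv}
N\setminus K\mbox{ contains no involution.}
\end{equation}

Choose $x_j\in L_j$ of order $4$, and let $z_j=x_j^2$ be the central involution of $L_j$. The $z_j$ form a conjugacy class of $G$ inside $K$, so $V^\#=\{z_1,\dots,z_k\}$. Suppose that $k\geqs2$. Then either $z_1z_2=1$, or $z_1z_2=z_j$ for some $j\neq1,2$. Accordingly, $x_1x_2$ or $x_1x_2x_j$ is an involution in $N\setminus K$, contrary to \eqref{e:noinv}. Thus $k=1$ and $V=\gen{z_1}$.

If $K\neq V$, then $K$ has an element $y$ of order $4$. Then $y^2=z_1$, so $x_1y$ is an involution, again contrary to \eqref{e:noinv}. Hence $K=V$ and $N=L=\SL_2(p)$. By Lemma \ref{l:key}, $\bar G=\Li_2(p)$ or ${\rm PGL}_2(p)$.

The group $H\cap L\cong S$ has odd order $pm$. After conjugation, it consists of the upper triangular matrices in $L$ whose diagonal entries satisfy $\lambda^m=1$. If $G=L$, we are done. Otherwise $|H:H\cap L|=2$, because $G=LH$, so $H=(H\cap L){:}\gen h$ for an involution $h$. The image of $h$ in ${\rm PGL}_2(p)$ normalises $O_p(S)$, so we may assume that $h$ acts on $L$ as $\diag(1,-1)$. Then $G=L{:}\gen h\cong\SL_2^\pm(p)$, and $H$ is as stated. This proves Theorem \ref{t:nonreg}, and Theorem \ref{t:main} follows. \qed

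\section{Proof of Corollaries \ref{c:innate} and \ref{c:deg} and Proposition \ref{p:limit}}\label{s:cor}

\subsection{Proof of Corollary \ref{c:innate}}

Let $M$ be a transitive minimal normal subgroup of the almost elusive group $G$. A normal subgroup that does not contain $M$ centralises it, and so is semiregular. Thus $G$ is semiprimitive. In Theorem \ref{t:reg} we have $C_G(P)\leqs P$ and $\Phi(P)\neq1$, so every minimal normal subgroup is properly contained in $P$. In Theorem \ref{t:nonreg}, the only minimal normal subgroup has order $2$. So none of these groups has a transitive minimal normal subgroup, and $G$ is quasiprimitive. \qed

\subsection{Proof of Corollary \ref{c:deg}}

The groups in Theorem \ref{t:reg} have degree $|P|$, a power of $r$. Those in Theorem \ref{t:nonreg} have $r=2$ and degree $(p^2-1)/m$. This gives (i). In cases (ii) and (iii) of Theorem \ref{t:reg}, $G$ is soluble by Theorem \ref{t:LZ}. In case (i), Theorem \ref{t:hering} shows that $H$ is soluble, or equals $\SL_2(13)$, or has a normal subgroup $\SL_2(5)$ with soluble quotient. Part (ii) follows. \qed

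\subsection{Proof of Proposition \ref{p:limit}}

The elements of prime order in $E\wr C_2$ outside the base group are involutions. They form one conjugacy class, and they are derangements. An element $(x,y)$ of the base group is a derangement if and only if both $x$ and $y$ are. So the base group has no derangement of prime order if and only if $E$ is elusive. This proves the first assertion.

Now let $X$ be any finite group, acting regularly. Then $E={\rm M}_{11}\wr X$ is elusive in its product action on a set $\Delta$ of size $12^{|X|}$. Choose a prime $r$ that does not divide $|E|$, and let $E\times{\rm AGL}_1(r)$ act on $\Delta\times\F_r$. Every element of prime order other than $r$ has a fixed point in both coordinates. The elements of order $r$ are the nontrivial translations, which are conjugate and generate a semiregular normal subgroup. So this group is almost elusive, and it has $X$ as a quotient. \qed

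\end{document}
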